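\documentclass{article}
\usepackage{amsmath,amssymb,theorem}
\def\qed{\hfill\rule{1mm}{2.5mm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\pa}{\partial}

\begin{document}

\title{A Determinant Formula for Algebraic Solutions of Higher Painlev\'e V Systems Attached to Weighted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the universal character formula for rational solutions of the Painlev\'e V equation to closed Darboux chains of arbitrary order $r$. Every weighted plane tree with $r$ vertices yields algebraic solutions whose $\tau$-functions are determinants indexed by $r$ partitions. The Painlev\'e V equation corresponds to a single edge. As an application, the Painlev\'e system of type $(r,dr)$, with $r\ge3$ and $d\ge2$, has at least $2^{r-2}$ inequivalent algebraic solutions which are not rational.
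\end{abstract}

\section{Introduction and Main Result}
Rational solutions of the Painlev\'e equations are built from special polynomials, many of which are specializations of characters. For the fifth equation P$_{\rm V}$, Kitaev, Law and McLeod~\cite{KLM} divided the rational solutions into four cases. Noumi and Yamada~\cite{NY:P5} expressed some of them by Schur functions. Masuda, Ohta and Kajiwara~\cite{MOK} then showed that the whole B\"acklund orbit of $y=-1$, which makes up two of the four cases, is described by Koike's universal characters~\cite{Koike} for a pair of staircase partitions. The other two cases are described by Wronskians of Laguerre polynomials~\cite{CD,CDM}.

The formula of~\cite{MOK} was carried over to P$_{\rm VI}$ by Masuda~\cite{Masuda}, and to the Noumi--Yamada systems~\cite{NY1} of even period by Tsuda~\cite{Tsuda}. The Noumi--Yamada systems are closed chains of Darboux transformations of a second order operator~\cite{VS,Adler}. From this point of view, larger families of rational solutions were constructed in~\cite{GGLM,AGLZ}, and those of odd period were classified in~\cite{GGM}. The underlying potentials are studied further in~\cite{MR,Zhou}. The determinants in these works involve at most two partitions.

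Here we let the operator have any order. We write $\pa={}'=d/dx$.

\begin{df}
Let $r,N\ge2$ and $\epsilon_i=\epsilon_{i+N}=\pm1$ $(i\in\BZ)$. A closed Darboux chain of order $r$ and period $N$ consists of operators $A_i=\pa-w_i$ and $M_i=\pa^r+(\mbox{terms of order}\le r-2)$ such that
\begin{equation}
\begin{gathered}
A_iM_i=M_{i+1}A_i\quad(\epsilon_i=1),\qquad M_iA_i=A_iM_{i+1}\quad(\epsilon_i=-1),\\
w_{i+N}=w_i,\qquad M_{i+N}=M_i+1.
\end{gathered}\label{chain}
\end{equation}
The kernel of $A_i$ is an eigenline of $M_i$ or of $M_{i+1}$, respectively. We denote its eigenvalue by $E_i$ and call $\alpha_i=E_{i+1}-E_i$ the parameters. The chain is called forward if all $\epsilon_i=1$.
\end{df}

The forward chain with $(r,N)=(2,4)$ is P$_{\rm V}$. For $r\ge3$ the basic forward chain is the system
\begin{equation}
{\rm P}(r,N):\qquad \frac{x}{N}w_i+h_i=b_i\quad(i\in\BZ/N\BZ),\qquad \sum_i w_i=0. \label{PrN}
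\end{equation}
Here the $b_i$ are constants, and the $h_i$ are the differential polynomials
\[
h_i=e^{-\int w_i}\,(L_i^{r/N})_+\,e^{\int w_i},\qquad L_i=A_{i+N-1}\cdots A_{i+1}A_i .
\]
This is the similarity reduction of the $r$-th modified Gelfand--Dickey flow. In other words, it is Noumi's Painlev\'e system of type $(r,N)$ with the intermediate times put to zero~\cite{Noumi,LWZ}. It has rational solutions given by Schur functions. We know of no earlier example of an algebraic solution which is not rational.

Our solutions are attached to trees. A {\it weighted tree} is a plane tree whose vertices are colored alternately black and white and whose edges carry positive integer weights. Number the vertices $g=1,\dots,r$. Let $\nu_g$ be the sum of the weights at $g$, with the sign $+$ for black and $-$ for white, so that $\sum\nu_g=0$. By Riemann's existence theorem~\cite[Section 2]{PZ}, weighted trees correspond bijectively to the functions $f=\prod_g(\eta-c_g)^{\nu_g}$ for which $f/(df/d\eta)$ is a polynomial $R$, taken up to affine changes of $\eta$. We normalize $\eta$ by
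\begin{equation}
\sum_{g=1}^r\frac{\nu_g}{\eta-c_g}=\frac1{R(\eta)},\qquad R(\eta)=-\prod_{g=1}^r(\eta-c_g),\qquad \sum_{g=1}^rc_g=0. \label{tree}
\end{equation}
We also introduce a variable $t$, of degree $r-1$ over $\BC(x)$, by
\begin{equation}
t^{r-1}=-\Big(\frac{r-1}{r}\,x\Big)^r,\qquad\mbox{so that}\quad t'=\frac{rt}{(r-1)x},\quad (t')^r=-t. \label{xt}
\end{equation}

\begin{df}\label{def:S}
A state is a tuple $Y=(Y_1,\dots,Y_r)$ of Maya diagrams
\[
Y_g=\{\kappa_g+\lambda^{(g)}_j-j\mid j\ge1\}\subset\BC,
\]
where $\kappa_g\in\BC$ and $\lambda^{(g)}$ is a partition. Choose integers $\ell_g$ not less than the lengths of the $\lambda^{(g)}$, and put
\[
\rho_g=\kappa_g-\ell_g,\qquad K_g=\{\lambda^{(g)}_j+\ell_g-j\mid1\le j\le\ell_g\},\qquad \ell=\textstyle\sum_g\ell_g .
\]
Let $p_{g,k}(t)$ be the coefficient of $u^k$ in
\begin{equation}
e^{tu}\prod_{h\ne g}\Big(1+\frac{u}{c_g-c_h}\Big)^{\rho_h-1-\nu_h(\rho_g+k)/\nu_g}. \label{gf}
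\end{equation}
The monic polynomial $S_Y(t)$ and the function $\tau_Y$ are defined by
\begin{gather}
S_Y(t)={\rm const}\cdot\det\Big(\big(c_g+\tfrac{d}{dt}\big)^{j}p_{g,k}(t)\Big)_{\substack{1\le g\le r,\ k\in K_g\\ 0\le j\le \ell-1}},\label{det}\\
\tau_Y=x^{\frac{\sigma(\sigma-r)}{2(r-1)}}S_Y(t),\qquad \sigma=\sigma(Y)=\textstyle\sum_g\kappa_g. \label{tau}
\end{gather}
\end{df}
We shall see that $S_Y$ has degree $\sum_g|\lambda^{(g)}|$ and does not depend on the $\ell_g$.

\begin{df}
There are two kinds of moves of sign $+1$ with label $g$ and energy $E$.
\begin{itemize}
\item A creation adds $\nu_gE$ to $Y_g$. It is allowed if $\nu_gE\in(\kappa_g+\BZ)\setminus Y_g$.
\item An annihilation removes $\nu_hE$ from $Y_h$ for every $h\ne g$. It is allowed if all these $r-1$ numbers are present.
\end{itemize}
Their inverses are the moves of sign $-1$, with the same label and energy. A periodic walk is a sequence of $N$ moves leading from $Y$ to $Y+\nu=(Y_g+\nu_g)_g$. We extend it to all $i\in\BZ$ by translation, so that $Y^{(i+N)}=Y^{(i)}+\nu$ and $E_{i+N}=E_i+1$.
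\end{df}

We can now give the main result.

\begin{thm}\label{main}
Fix a weighted tree with $r$ vertices and a periodic walk. Let the move $Y^{(i)}\to Y^{(i+1)}$ have sign $\epsilon_i$, label $g_i$ and energy $E_i$. Then the functions
\begin{equation}
w_i=c_{g_i}t'+\epsilon_i\frac{d}{dx}\log\frac{\tau_{Y^{(i+1)}}}{\tau_{Y^{(i)}}}, \label{sol}
\end{equation}
together with suitable operators $M_i$ over $\BC(x,t)$, form a closed Darboux chain of order $r$ with parameters $\alpha_i=E_{i+1}-E_i$.

If the walk is forward, then $r$ divides $N$, and (\ref{sol}) solves ${\rm P}(r,N)$ when $r\ge3$. Moreover, every B\"acklund transform of this solution comes from a forward periodic walk on the same tree.
\end{thm}

The second theorem says when walks exist. A {\it star} is a black vertex joined to white leaves by edges of weight $1$. A {\it caterpillar} consists of a path of one or more edges of weight $1$, called the spine, and any number of white leaves joined to black vertices of the spine by edges of weight $2$.

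\begin{thm}\label{exist}
\begin{enumerate}
\item[\rm(i)] For every weighted tree, every $\kappa\in\BC^r$ and all $|\nu_g|$-cores $\lambda^{(g)}$, the state $Y$ lies on a periodic walk of period $\sum|\nu_g|$. The resulting solutions depend on $r-1$ continuous parameters.
\item[\rm(ii)] A tree admits a forward periodic walk if and only if, after its weights are divided by their greatest common divisor, it is a star or a caterpillar.
\item[\rm(iii)] Let $r\ge3$ and $d\ge2$. Each caterpillar with $r$ vertices gives an algebraic solution of ${\rm P}(r,dr)$ of degree exactly $r-1$ over $\BC(x)$, and the star gives a one-parameter family of such solutions. Solutions from different trees are not related by B\"acklund transformations or analytic continuation. There are at least $2^{r-2}$ caterpillars with $r$ vertices.
\end{enumerate}
\end{thm}

For example, take the caterpillar with $\nu=(3,-1,-2)$, for which $c=(1,-5,4)/\sqrt{54}$. Start from empty partitions and $\kappa=(5/2,1,1)$. Make the annihilations with $(g,E)=(1,0)$ and $(2,1/2)$, and then add $3/2,5/2,7/2,9/2$ to $Y_1$. All the $S_{Y^{(i)}}$ are equal to $1$. With $z=\sqrt{-x}/9$ we get the solution
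\[
(w_0,\dots,w_5)=\Big(z-\frac2x,\ -5z,\ z-\frac1{4x},\ z+\frac1{4x},\ z+\frac3{4x},\ z+\frac5{4x}\Big)
\]
of ${\rm P}(3,6)$, with $\alpha=(\frac12,0,\frac13,\frac13,\frac13,-\frac12)$. Theorem \ref{main} gives its whole B\"acklund orbit.

\medskip\noindent\textbf{Remark.}
For $r=2$ the tree is a single edge and $S_Y$ is a universal character. The weight $2$ and the period $4$ give the theorem of~\cite{MOK}, as we show in Appendix \ref{app:MOK}. Other weights and periods lead to the constructions of~\cite{Tsuda,GGLM}, and nothing new is claimed for $r=2$. The description of closed chains by cycles of Maya diagrams is taken from~\cite{GGLM,GGM}. Ramified coverings have been used before to solve isomonodromy problems, through pull-backs~\cite{Kitaev,DL} and through quasi-permutation monodromy~\cite{Korotkin}.

\medskip
Section \ref{sec:chain} collects the facts on Darboux chains that we need. In Section \ref{sec:constr} we attach a differential operator to each state, and in Section \ref{sec:proof} we prove the two theorems. Section \ref{sec:disc} contains a partial converse and explains what is left open.

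\section{Closed Darboux Chains}\label{sec:chain}
\subsection{Relation to the Painlev\'e Equations}
For a forward chain of order $2$ we have $M_i-E_i=(\pa+w_i)(\pa-w_i)$ and $M_{i+1}-E_i=(\pa-w_i)(\pa+w_i)$. This gives the dressing chain
\begin{equation}
(w_i+w_{i+1})'+w_{i+1}^2-w_i^2=\alpha_i. \label{dress}
\end{equation}
Let $N=4$ and $\sum w_i=x/2$. Put $t=-x^2/4$ and $f_i=\sqrt{-1}\,(w_i+w_{i+1})$. The sum of the equations with indices $i$ and $i+2$ determines $w_{i+1}-w_i$ in terms of the $f_j$, and (\ref{dress}) becomes
\[
t\frac{df_i}{dt}=f_if_{i+2}(f_{i+1}-f_{i+3})+\Big(\frac12-\alpha_{i+2}\Big)f_i+\alpha_if_{i+2}.
\]
This is the symmetric form used in~\cite{MOK}. The function $y=-f_3/f_1$ solves P$_{\rm V}$ with $(\kappa_\infty,\kappa_0,\theta)=(\alpha_1,\alpha_3,\alpha_2-\alpha_0-1)$ in the notation of that paper.

\begin{lem}\label{GD}
Let $r\ge3$ and $\sum w_i=0$, and put $M_i^0=(L_i^{r/N})_++(x\pa+i)/N$.
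\begin{enumerate}
\item[\rm(i)] The $w_i$ solve ${\rm P}(r,N)$ for some $b_i$ if and only if the $A_i$ and $M_i^0+a_i$ form a forward chain for some constants $a_i$. In that case $\alpha_i=b_{i+1}-b_i+1/N$.
\item[\rm(ii)] In any forward chain, $M_i-x\pa/N$ is a linear combination of the $(L_i^{j/N})_+$, $0\le j\le r$, with constant coefficients.
\end{enumerate}
\end{lem}
{\it Proof.} (i) Since $A_iL_i^{r/N}=L_{i+1}^{r/N}A_i$, the operator $A_iM_i^0-M_{i+1}^0A_i$ is a function. Applying it to $e^{\int w_i}$, we find that it equals $(xw_i/N+h_i)'$. So the chain relations hold exactly when all $a_i$ are equal and (\ref{PrN}) holds. Then $E_i=b_i+i/N+a_0$.

(ii) From (\ref{chain}) we have $[L_i,M_i]=L_i$. Hence $B=M_i-x\pa/N$ has the property that $[L_i,B]$ is of order at most $N-2$. Each $(L_i^{j/N})_+$ has this property too. If $B=a\pa^j+\cdots$ has it, then $a$ is constant, because the coefficient of $\pa^{N+j-1}$ in $[L_i,B]$ is $Na'$. Subtract $a(L_i^{j/N})_+$ and use induction on $j$. \qed

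\subsection{B\"acklund Transformations}
The B\"acklund transformations of a forward chain are generated by the shift $\pi:i\mapsto i+1$ and the following reflections $s_i$ (see~\cite{Adler,Noumi}). If $\alpha_i=0$, then $s_i$ does nothing. Otherwise $M_i$ acts on $\ker A_{i+1}A_i$ with distinct eigenvalues $E_i$ and $E_{i+1}$. We write
\[
A_{i+1}A_i=\tilde A_{i+1}\tilde A_i,
\]
where $\ker\tilde A_i$ is the eigenline for $E_{i+1}$. Then $s_i$ replaces $A_i,A_{i+1}$ by $\tilde A_i,\tilde A_{i+1}$ in every period.

\section{Construction of Algebraic Solutions}\label{sec:constr}
In this section we work with the variable $t$ and write $D=d/dt$. Let $e_1,\dots,e_r$ be the unit vectors, and put $R_g(\eta)=R(\eta)/(\eta-c_g)$. For $\rho\in\BC^r$ we take as seed the operator of Laplace type
\begin{equation}
H_\rho=tR(D)+\sum_g\rho_gR_g(D)=-tD^r-\Big(\sum_g\rho_g\Big)D^{r-1}+\cdots. \label{seed}
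\end{equation}
For $a=\rho_g+k$ with $k\in\BZ_{\ge0}$, we put
\begin{equation}
\psi^\rho_{g,a}=\mathop{\rm Res}_{\eta=c_g}e^{t\eta}\Phi\,d\eta,\qquad \Phi=\prod_h(\eta-c_h)^{\rho_h-1-\nu_ha/\nu_g}. \label{psi}
\end{equation}
The exponent at $c_g$ is $-k-1$, so the residue makes sense once branches of the other factors are chosen. It is a nonzero constant multiple of $e^{c_gt}p_{g,k}(t)$, and $p_{g,k}=t^k/k!+\cdots$.

\begin{lem}\label{lem:seed}
\begin{enumerate}
\item[\rm(i)] $H_{\rho+z\nu}=H_\rho+z$ for $z\in\BC$.
\item[\rm(ii)] $(D-c_h)H_\rho=H_{\rho+e_h}(D-c_h)$.
\item[\rm(iii)] $H_\rho\psi^\rho_{g,a}=(a/\nu_g)\psi^\rho_{g,a}$.
\item[\rm(iv)] $(D-c_h)\psi^\rho_{g,a}=\psi^{\rho+e_h}_{g,a}$, except that the left side is $0$ for $(g,a)=(h,\rho_h)$.
\end{enumerate}
\end{lem}
{\it Proof.} The first equation in (\ref{tree}) says that $\sum\nu_gR_g=1$, which is (i). Part (ii) follows from $[D-c_h,H_\rho]=R(D)=R_h(D)(D-c_h)$. For (iii), put $\theta=\rho-(a/\nu_g)\nu$, so that $H_\rho-a/\nu_g=H_\theta$. Then
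\[
H_\theta\,e^{t\eta}\Phi=\Big(tR+\sum_h\theta_hR_h\Big)e^{t\eta}\Phi=\frac{\pa}{\pa\eta}\big(e^{t\eta}R\Phi\big),
\]
and a derivative has no residue. Part (iv) holds because $D-c_h$ multiplies the integrand by $\eta-c_h$. \qed

\medskip
Given a state $Y$, we call $\rho=(\kappa_g-\ell_g)_g$ {\it admissible} if the $\ell_g$ are as in Definition \ref{def:S}. Finitely many states with the same cosets $\kappa_g+\BZ$ have a common admissible $\rho$. Let $U_Y$ be the span of the $\ell$ functions $\psi^\rho_{g,a}$ with $a\in Y_g$ and $a-\rho_g\ge0$. They are linearly independent. Let $P_Y$ be the monic differential operator of order $\ell$ with kernel $U_Y$. Its coefficients lie in $\BC(t)$, and
\begin{equation}
P_Y=D^\ell-(D\log W_Y)D^{\ell-1}+\cdots,\qquad W_Y=e^{t\sum\ell_gc_g}S_Y(t), \label{PY}
\end{equation}
because $W_Y$ is the Wronskian of $U_Y$ up to a constant. By Lemma \ref{lem:seed} (iii), $P_YH_\rho$ kills $U_Y$, so it is divisible by $P_Y$ on the right. Comparing the two highest coefficients, we obtain a differential operator
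\begin{equation}
H_Y=P_YH_\rho P_Y^{-1}=-tD^r-\sigma(Y)D^{r-1}+\cdots. \label{HY}
\end{equation}

\begin{lem}\label{lem:state}
$S_Y$ and $H_Y$ do not depend on the admissible $\rho$, and
\begin{equation}
S_{Y+z\nu}=S_Y,\qquad H_{Y+z\nu}=H_Y+z\qquad(z\in\BC). \label{transl}
\end{equation}
The determinant in (\ref{det}) has degree $\sum|\lambda^{(g)}|$, and its leading coefficient does not depend on $\kappa$.
\end{lem}
{\it Proof.} If $\rho$ is replaced by $\rho-e_h$, then $P_Y$ is replaced by $P_Y(D-c_h)$, by Lemma \ref{lem:seed} (iv). So $S_Y$ is unchanged by (\ref{PY}), and $H_Y$ is unchanged by Lemma \ref{lem:seed} (ii). Next, (\ref{psi}) shows that $\psi^{\rho+z\nu}_{g,a+z\nu_g}=\psi^\rho_{g,a}$. With Lemma \ref{lem:seed} (i) this gives (\ref{transl}).

For the degree, first replace each $p_{g,k}$ by $t^k$. Introduce one variable $\eta_{g,k}$ for each row, and let $\Delta$ be their Vandermonde determinant. The Wronskian of the functions $t^ke^{c_gt}$ is
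\[
\prod_{g,k}\Big(\frac{\pa}{\pa\eta_{g,k}}\Big)^k\big(\Delta\,e^{t\sum\eta_{g,k}}\big)\Big|_{\eta_{g,k}=c_g}.
\]
At this point the lowest order part of $\Delta$ is a nonzero constant times the product of the Vandermonde determinants of the $r$ groups of variables. So the top term is a nonzero constant times $\prod_g\Wr(t^k;k\in K_g)$. Its degree is
\[
\sum_g\Big(\sum_{k\in K_g}k-\binom{\ell_g}2\Big)=\sum_g|\lambda^{(g)}|.
\]
By multilinearity and the same count, the lower terms of the $p_{g,k}$ contribute only lower powers of $t$. \qed

\medskip
The next proposition turns both kinds of moves into Darboux transformations of first order.

\begin{prop}\label{prop:move}
Let $Y\to Z$ be a move of sign $+1$, label $g$ and energy $E$, and let $\rho$ be admissible for both states. Put
\begin{equation}
\begin{array}{lll}
B=P_ZP_Y^{-1},&\chi=e^{c_gt}S_Z/S_Y&\mbox{for a creation},\\[1mm]
B=-P_Z(H_\rho-E)P_Y^{-1},&\chi=t^{-\sigma(Z)}e^{c_gt}S_Z/S_Y&\mbox{for an annihilation}.
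\end{array}\label{B}
\end{equation}
Then $BH_Y=H_ZB$ and $H_Y\chi=E\chi$. Moreover $B=D-(D\log\chi)$ for a creation, and $B=t\,(D-(D\log\chi))$ for an annihilation.
\end{prop}
{\it Proof.} The relation $BH_Y=H_ZB$ follows from (\ref{HY}).

For a creation, $U_Z=U_Y\oplus\BC\psi$ with $\psi=\psi^\rho_{g,\nu_gE}$. So $B$ is a monic differential operator of first order, and its kernel is spanned by $P_Y\psi$. This function is proportional to $W_Z/W_Y=\chi$, and it is an eigenfunction of $H_Y$ with eigenvalue $E$.

For an annihilation, $U_Y$ is the direct sum of $U_Z$ and the span of the $r-1$ functions $\psi^\rho_{h,\nu_hE}$, $h\ne g$. All of these have the same eigenvalue $E$. Hence $(H_\rho-E)U_Y\subset U_Z$, and $P_Z(H_\rho-E)$ kills $U_Y$. This operator has order $\dim U_Z+r=\dim U_Y+1$. Therefore $B=t(D-\omega)$ for some function $\omega$. The second coefficients in $BP_Y=-(H_Z-E)P_Z$ give
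\[
\omega=D\log(W_Z/W_Y)-\sigma(Z)/t .
\]
Since $-\sum_{h\ne g}c_h=c_g$, this equals $D\log\chi$. Finally $H_Y-E=-(P_YP_Z^{-1})B$, and $P_YP_Z^{-1}$ is a differential operator because $U_Z\subset U_Y$. Thus $H_Y\chi=E\chi$. \qed

\section{Proof of Theorems \ref{main} and \ref{exist}}\label{sec:proof}
\subsection{Proof of Theorem \ref{main}}
{\it The chain relations.} We pass to the variable $x$ by $D=(t')^{-1}\pa$. By (\ref{xt}) we have $t''/t'=1/((r-1)x)$ and $(t')^{r-1}=-(r-1)x/r$. Hence (\ref{HY}) becomes
\[
H_Y=\pa^r+\frac{r\beta(Y)}{x}\pa^{r-1}+\cdots,\qquad\beta(Y)=\frac{\sigma(Y)}{r-1}-\frac12 .
\]
So $M_Y=x^{\beta(Y)}H_Yx^{-\beta(Y)}$ is monic and has no term of order $r-1$.

Let $Y\to Z$ be a move of sign $+1$. The operator $x^{\beta(Z)}Bx^{-\beta(Y)}$ intertwines $M_Y$ with $M_Z$. For a creation, $\beta(Z)-\beta(Y)=1/(r-1)$, and $D$ is a constant times $x^{-1/(r-1)}\pa$. For an annihilation, $\beta(Z)-\beta(Y)=-1$, and $tD$ is a constant times $x\pa$. In both cases the intertwiner is therefore a constant times $A=\pa-w$, with $w=(\log x^{\beta(Y)}\chi)'$.

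Put $G(\sigma)=\sigma(\sigma-r)/(2(r-1))$. With $\sigma=\sigma(Y)$ we have
\[
G(\sigma+1)-G(\sigma)=\beta(Y),\qquad G(\sigma-r+1)-G(\sigma)=\beta(Y)-\frac{r(\sigma-r+1)}{r-1}.
\]
So in both cases $x^{\beta(Y)}\chi$ is a constant times $e^{c_gt}\tau_Z/\tau_Y$. This proves (\ref{sol}) and the first relation in (\ref{chain}), with $M_i=M_{Y^{(i)}}$. For a move of sign $-1$ we exchange the two states. By Proposition \ref{prop:move}, the eigenvalue on $\ker A_i$ is the energy $E_i$. Since $\sum\nu_g=0$, (\ref{transl}) gives $\tau_{Y+\nu}=\tau_Y$ and $M_{Y+\nu}=M_Y+1$. Thus the chain closes.

\medskip\noindent
{\it The system ${\rm P}(r,N)$.} Let the walk be forward, with $d$ annihilations in a period. Suppose that $d_g$ of them have label $g$. Then $Y_g$ loses $d-d_g$ elements, while $\kappa_g$ must increase by $\nu_g$. So there are $\nu_g+d-d_g$ creations with label $g$, and
\begin{equation}
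\mbox{the label $g$ occurs $\nu_g+d$ times in a period.} \label{count}
\end{equation}
In particular $N=rd$, and $\sum w_i=t'\sum\nu_gc_g$. Expanding (\ref{tree}) at infinity, we see that this sum is $x/2$ for $r=2$ and $0$ for $r\ge3$.

Let $r\ge3$, and let $\zeta$ be a primitive $r$-th root of unity. The substitution $(x,t,\pa)\mapsto(\zeta x,t,\zeta^{-1}\pa)$ preserves (\ref{xt}), so it acts on pseudo-differential operators over $\BC(x,t)$. By construction $M_i$ and $L_i$ lie in $\BC(t)[x\pa]$, and hence are fixed. It follows that $L_i^{1/N}$ is multiplied by $\zeta^{-1}$. So only $j=0$ and $j=r$ can occur in Lemma \ref{GD} (ii). By Lemma \ref{GD} (i), the $w_i$ solve ${\rm P}(r,N)$.

\medskip\noindent
{\it B\"acklund transformations.} The shift $\pi$ only renumbers the walk. Consider $s_i$ with $E_i\ne E_{i+1}$. A move of energy $E$ involves only the number $\nu_hE$ in each $Y_h$. So the $i$-th and $(i+1)$-st moves can be made in the opposite order. Doing this in every period gives a new periodic walk. By (\ref{B}), the product of the two operators $B$ is
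\[
\pm P_{Y^{(i+2)}}\prod(H_\rho-E_j)\,P_{Y^{(i)}}^{-1},
\]
where the product runs over the annihilations among the two moves. This does not depend on their order. Hence $A_{i+1}A_i$ is unchanged, while the new $\ker A_i$ has eigenvalue $E_{i+1}$. The new walk therefore gives the transform by $s_i$. \qed

\subsection{Proof of Theorem \ref{exist}}
(i) The partition $\lambda^{(g)}$ is a $|\nu_g|$-core exactly when $Y_g-|\nu_g|\subset Y_g$. Then $Y_g+\nu_g$ is obtained from $Y_g$ by $\nu_g$ creations if $g$ is black, and by $|\nu_g|$ inverse creations if $g$ is white. The energies of these moves lie in $(\kappa_g+\BZ)/\nu_g$. So the $r-1$ numbers $\kappa_g/\nu_g-\kappa_1/\nu_1$ enter the $\alpha_i$ as independent parameters.

\medskip
(ii) Let $k$ be the greatest common divisor of the $\nu_g$, and put $\nu^0=\nu/k$. The weight of an edge is, up to sign, the sum of the $\nu_g$ on one side of it. So $k$ is also the greatest common divisor of the weights.

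Suppose that a forward periodic walk exists, and let $h$ be a white vertex. Since $\nu_h<0$, every $a\in\kappa_h+\BZ$ belongs to $Y^{(i)}_h$ for $i\ll0$ but not for $i\gg0$. It must be removed by an annihilation of energy $E=a/\nu_h$. For such $E$, the vector $E\nu-\kappa\in(\BC/\BZ)^r$ has at most one nonzero entry. The sum of its entries is $\delta=-\sum\kappa_g$, which does not depend on $E$. Taking $a=\kappa_h-j$ for $j=0,1,2$, we get three vectors $\delta e_{v_0},\delta e_{v_1},\delta e_{v_2}$. With $m=|\nu^0_h|$, they satisfy
\[
\delta(e_{v_1}-e_{v_0})=\delta(e_{v_2}-e_{v_1})=\nu^0/m\qquad\mbox{in }(\BC/\BZ)^r .
\]
Assume that $m\ge2$. The right side is then nonzero, so $\delta\ne0$ and $v_1\ne v_0,v_2$. The entry with index $v_1$ gives $\delta=-\delta$, that is, $\delta=1/2$. Hence $m$ divides all the $2\nu^0_g$. It follows that $m=2$, and that $\nu^0_g$ is odd exactly for $g=v_0,v_1$.

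So there are two cases for the reduced tree. If $m=1$ for all white vertices, it is a star. Otherwise $m\le2$ for all white vertices, and exactly two of the $\nu^0_g$ are odd. The edges of weight $1$ then form a forest with exactly two vertices of odd degree, which is a path. Every other edge has weight $2$ and ends at a white leaf. So the tree is a caterpillar.

For the converse we may assume $k=1$, since a walk repeated $k$ times is a walk for $k\nu$. We start from empty partitions, so that $Y_g=\{\kappa_g-1,\kappa_g-2,\dots\}$. It suffices to reach a state contained in $Y+\nu$, because creations then complete the period. For black $g$ we already have $Y_g\subset Y_g+\nu_g$.

For the star with center $u$, take $\kappa_u$ arbitrary and $\kappa_h=1$ for $h\ne u$. The annihilation with $(g,E)=(u,0)$ turns each white $Y_h$ into $Y_h-1$, as required.

For a caterpillar, let $u$ and $v$ be the ends of the spine. They are the only vertices with odd $\nu_g$. Take $\kappa_u\in\frac12+\BZ$ and all other $\kappa_g\in\BZ$, subject to
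\[
\kappa_g>\nu_g/2\quad\mbox{for black }g,\qquad \kappa_h\in\{1/2,\,1\}\quad\mbox{for white }h .
\]
Then $0\in Y_g$ for $g\ne u$, and $\nu_g/2\in Y_g$ for $g\ne v$. So we can make the annihilations $(u,0)$ and $(v,1/2)$ one after the other. From a white $Y_h$ they remove $\{0,-1\}$ if $\nu_h=-2$, $\{0\}$ if $h=v$, and $\{-1/2\}$ if $h=u$. In each case what remains is $Y_h+\nu_h$.

\medskip
(iii) The walks just constructed have one or two annihilations. We can raise this number to any $d\ge2$ by inserting at the start, as often as needed, the annihilation $(u,0)$ followed by the $r-1$ creations which undo it. Theorem \ref{main} then gives a solution of ${\rm P}(r,dr)$. For the star it depends on $\kappa_u$.

By (\ref{count}), at least two different labels occur, so $c_{g_i}\ne0$ for some $i$. At infinity $w_i=c_{g_i}t'+O(1/x)$, and $t'$ is a constant times $x^{1/(r-1)}$. Thus $w_i$ has $r-1$ distinct conjugates, and it generates $\BC(x,t)$.

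The leading terms of a solution determine the polynomial
\[
l(\eta)=\prod_{i=0}^{N-1}(\eta-c_{g_i})=(-R)^df .
\]
By (\ref{tree}), $\log f=\eta^{1-r}/(r-1)+O(\eta^{-r-1})$. As $r\ge3$, the polynomial part of $l^{1/d}$ at infinity is $-R+\eta/(d(r-1))$. So $l$ determines $R$, and hence $f$ and the tree. Analytic continuation only multiplies $\eta$ by a root of unity. B\"acklund transformations preserve the tree by Theorem \ref{main}. Hence different trees give inequivalent solutions.

It remains to count. An oriented spine with $j$ edges has two colorings, and it has $j$ angular sectors at its black vertices. The other $r-1-j$ vertices can be distributed among these sectors in $\binom{r-2}{j-1}$ ways. Summing over $j$ gives $2^{r-1}$ caterpillars with oriented spine. Each caterpillar is counted at most twice. \qed

\section{Discussion}\label{sec:disc}
Weighted trees govern the leading terms of all algebraic solutions, and not only of those constructed above. The following is proved in Appendix \ref{app:lead}.

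\begin{prop}\label{lead}
Let $r\ge3$, and consider a branch at $x=\infty$ of any algebraic solution of ${\rm P}(r,dr)$. Either all $w_i=O(1/x)$, or there is a weighted tree with $r$ vertices such that $w_i=c_{g_i}t'+o(t')$, where each label $g$ occurs $\nu_g+d$ times in a period.
\end{prop}

We have not classified all algebraic solutions. Theorem \ref{exist} (ii) determines the trees reached by forward walks, but it does not exclude solutions of another form for other trees. Nor does the formula contain all solutions which vanish at infinity. For instance, $w_i=Nb_i/x$ solves ${\rm P}(r,dr)$ whenever $b_{i+r}=b_i$ and $\sum b_i=0$. This family has $r-1$ continuous parameters, whereas the condition for an annihilation leaves at most one.

The solutions also carry arithmetic information which is absent for $r=2$. Take $\kappa\in\mathbb Q^r$ in Theorem \ref{exist} (i). The parameters $\alpha_i$ are then rational, while the coefficients of the solution include all the $c_g$. The absolute Galois group of $\mathbb Q$ acts faithfully on plane trees by a theorem of Lenstra~\cite{Schneps}. So no number field contains the coefficients of all these solutions. We do not know whether the same is true for the caterpillars alone.

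\appendix
\section{Reduction to the Universal Characters}\label{app:MOK}
Take the single edge of weight $2$. Then $\nu=(2,-2)$, $c=(-1/4,1/4)$ and $t=-x^2/4$. Let $Y$ be a state and $\sigma=\kappa_1+\kappa_2$. Put
\[
p_k=L_k^{(\sigma-2)}(t/2),\qquad q_k=L_k^{(\sigma-2)}(-t/2),
\]
with $p_k=q_k=0$ for $k<0$. Recall that the Laguerre polynomial $L_k^{(a)}(X)$ is the coefficient of $v^k$ in $e^{-Xv}(1+v)^{k+a}$.

In the Wronskian $W_Y$ we may replace the $D^j$ by the basis $(D-c_1)^{\ell-1-j}(D-c_2)^j$, $0\le j<\ell$. By (\ref{gf}), these operators send
\[
e^{c_1t}p_{1,k}\mapsto(-2)^{k-\ell+1}e^{c_1t}\,p_{k-\ell+1+j},\qquad e^{c_2t}p_{2,k}\mapsto2^{k-\ell+1}e^{c_2t}\,q_{k-j}.
\]
Hence $S_Y$ is proportional to the determinant with rows $(q_{k-j})_j$ for $k\in K_2$ and $(p_{k-\ell+1+j})_j$ for $k\in K_1$. This is the universal character $S_{\lambda^{(1)},\lambda^{(2)}}$ at
\[
t^{(1)}_j=-\frac t2+\frac{\sigma-1}{j},\qquad t^{(2)}_j=\frac t2+\frac{\sigma-1}{j}.
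\]
The polynomial $S_{m,n}(t,s)$ of~\cite{MOK} is the case of the staircases $\lambda^{(1)}=(n,\dots,1)$ and $\lambda^{(2)}=(m,\dots,1)$, with $\sigma-1=2s-m+n$. A negative index $n$ stands for the staircase with $-n-1$ rows.

Now let $m,n\in\BZ$ and $\kappa_1+\kappa_2=2s-m+n$. Start from the state
\begin{align*}
Y_1&=\{\kappa_1+n-2j,\ \kappa_1-n+1-2j\mid j\ge1\},\\
Y_2&=\{\kappa_2+m+1-2j,\ \kappa_2-m-2j\mid j\ge1\}.
\end{align*}
Make four forward moves with label $1$: add $\kappa_1+n$ to $Y_1$, remove $\kappa_2+m-1$ from $Y_2$, add $\kappa_1-n+1$ to $Y_1$, and remove $\kappa_2-m-2$ from $Y_2$. This is a periodic walk with
\[
(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=\big(\tfrac12-s-n,\ s,\ \tfrac12-s+m,\ s-m+n\big).
\]

Suppose first that $s$ is generic. Write $\tau_i=\tau_{Y^{(i)}}$, and let $\tilde\tau_{i+1}$ belong to the state which replaces $Y^{(i+1)}$ under $s_i$. Let $\chi$ and $\tilde\chi$ span $\ker A_i$ and $\ker\tilde A_i$. Their Wronskian $W$ satisfies $W'/W=w_i+w_{i+1}$ and $W'=\alpha_i\chi\tilde\chi$. So $f_i$ is proportional to $\tau_{i+1}\tilde\tau_{i+1}/(\tau_i\tau_{i+2})$, and $y=-f_3/f_1$ is proportional to $\tau_4\tilde\tau_4/(\tau_2\tilde\tau_2)$. The powers of $x$ cancel. The constant is fixed by $y\to-1$, which holds because $w_i=x/8+O(1/x)$. Reading off the four states, and using the last statement of Lemma \ref{lem:state}, we obtain
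\[
y=-\frac{S_{m,n-1}(t,s)\,S_{m-1,n}(t,s)}{S_{m-1,n}(t,s-1)\,S_{m,n-1}(t,s+1)},
\]
with $(\kappa_\infty,\kappa_0,\theta)=(s,\,s-m+n,\,m+n-1)$. By continuity this holds for all $s$. This is the first formula in the main theorem of~\cite{MOK}. The other two families there are its images under $s_1$ and $\pi s_1$, and so come from reorderings of the same walk.

\section{Proof of Proposition \ref{lead}}\label{app:lead}
Let $N=dr$, and assume that not all $w_i$ vanish. Let $k$ be the largest exponent in their Puiseux expansions at infinity. If $k\le0$, the $h_i$ are bounded, and (\ref{PrN}) gives $w_i=O(1/x)$. Suppose that $k>0$. Let $\gamma_i$ be the coefficient of $x^k$ in $w_i$, and put $l(\eta)=\prod_i(\eta-\gamma_i)$. The $\gamma_i$ have sum zero and do not all vanish, so $l$ has at least two distinct roots.

Give $x$ and $\pa$ the weights $1$ and $k$. The symbol of a pseudo-differential operator of bounded weight is a sum of homogeneous components $x^aF(\eta)$, where $\eta=\pa/x^k$ and $F\in\BC((\eta^{-1}))$. The top components of $L=L_0$ and $Q=L^{1/d}$ are $x^{kN}l$ and $x^{kr}l^{1/d}$. If $X$ has top component $x^aF$, then
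\[
[L,X]=x^{kN+a-k-1}\big(a\,l_\eta F-kN\,lF_\eta\big)+(\mbox{lower weights}).
\]

Let $M=Q_++x\pa/N$. By Lemma \ref{GD} (i) we have $[L,M]=L$. Take $X=M-Q$, which has order one and leading term $x\pa/N$, and satisfies $[L,X]=L$. Its weight $a$ is at least $k+1$. If $a>k+1$, then $a\,l_\eta F=kN\,lF_\eta$, so $F$ has degree $a/k>1$. This is impossible for an operator of order one. Hence $a=k+1$, the degree of $F$ is one, and
\begin{equation}
(k+1)\frac{l_\eta}{l}F-kNF_\eta=1. \label{ode}
\end{equation}

We claim that $F$ is not rational. Suppose that it has a pole of order $n\ge1$ at a point where $l$ has multiplicity $\mu\ge0$. The left side of (\ref{ode}) then has a pole of order $n+1$, since $(k+1)\mu+kNn\ne0$. So a rational $F$ would be a polynomial of degree one. By (\ref{ode}) it would vanish at every root of $l$, which is impossible.

All components of the differential operator $M=Q+X$ are polynomials in $\eta$. If $kr<k+1$, then $F$ is the top component of $M$, contrary to the claim. If $kr>k+1$, then $l^{1/d}$ is a polynomial. The equation $Q^d=L$ determines each lower component of $Q$ from the higher ones by differentiation, ring operations and division by $d\,l^{(d-1)/d}$. So all components of $Q$ are rational, and hence so is $F$, again a contradiction. Therefore $k=1/(r-1)$.

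The top component of $M$ is now a polynomial $T=l^{1/d}+F=\eta^r+O(\eta^{r-2})$. It also satisfies (\ref{ode}), because $[L,M]=L$. For $f=l/T^d$ this equation reads
\[
\frac{f_\eta}{f}=\frac{r-1}{r\,T}.
\]
The left side has only simple poles. So $T$ has $r$ distinct roots, and these are exactly the zeros and poles of $f$. Write $t'=bx^k$, where $b^{r-1}=-(r-1)/r$. Replacing $\eta$ by $b\eta$ turns the last equation into (\ref{tree}). The identity $l=fT^d$ gives the multiplicities $\nu_g+d$. \qed

\end{document}
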